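\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}

\newcommand{\R}{\mathbf{R}}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\UH}{\mathbf{H}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Oint}{\mathcal{O}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Tr}{\mathrm{Tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\begin{document}

\title[Quantum Unique Ergodicity for Eisenstein Series]{A Short Proof of
Quantum Unique Ergodicity for Eisenstein Series on the Hilbert Modular Group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J. L. Truelsen extended the quantum unique ergodicity theorem of W. Luo and
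P. Sarnak to Eisenstein series on $\PSL(2,\Oint)\backslash\UH^n$, for totally
real fields of narrow class number one. We give a short proof of this theorem,
including the asymptotics of the mass. It uses no subconvexity estimates, cusp
forms, Hecke operators or spectral decomposition. The Maass--Selberg relation
shows that the Eisenstein series is locally close in $L^2$ to a sum of two
incomplete Eisenstein series, and these are short enough to be handled by
unfolding and a trivial estimate.
\end{abstract}

\maketitle

\section{Introduction}
Let $\UH$ be the hyperbolic upper half-plane. The quantum unique ergodicity
conjecture of Z. Rudnick and P. Sarnak \cite{rudnick} predicts that on a compact
quotient of $\UH$ the mass of a Laplace eigenfunction becomes equidistributed as
the eigenvalue grows. The surface $\PSL(2,\Z)\backslash\UH$ also has continuous
spectrum, and W. Luo and P. Sarnak \cite{luo} proved the corresponding statement
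for its Eisenstein series.

J. L. Truelsen \cite{truelsen} carried their result over to
$X=\PSL(2,\Oint)\backslash\UH^n$. Here $\Oint$ is the ring of integers of a
totally real field $K$ with degree $n$, discriminant $D$, regulator $R$, Dedekind
zeta-function $\zeta_K$ and narrow class number one. The Eisenstein series
$E(z,s,m)$ on $X$, defined in Section \ref{sec:eis}, depend on a parameter
$m\in\Z^{n-1}$. Let $\mu$ be the hyperbolic volume and put
$d\mu_{m,t}=|E(z,1/2+it,m)|^2d\mu$. The purpose of this paper is to give a
simpler proof of Truelsen's two main theorems:

\begin{theorem}\label{main}
Fix $m\in\Z^{n-1}$ and $F\in C_c(X)$. Then
\[
\lim_{t\to\infty}\frac{1}{\log t}\int_XF\,d\mu_{m,t}
=\frac{(2\pi)^nnR}{2D\zeta_K(2)}\int_XF\,d\mu.
\]
\end{theorem}

\begin{theorem}\label{ratio}
If $A$ and $B$ are compact Jordan measurable subsets of $X$ and $\mu(B)>0$, then
\[
\lim_{t\to\infty}\frac{\mu_{m,t}(A)}{\mu_{m,t}(B)}=\frac{\mu(A)}{\mu(B)}.
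\]
\end{theorem}

The arXiv version of \cite{truelsen}, to which we refer throughout, has $\pi^n$
in place of $(2\pi)^n$. That value is too small by a factor $2^n$, which we
locate in Section \ref{sec:que}.

The proofs in \cite{luo} and \cite{truelsen} test the measure separately against
Hecke cusp forms and incomplete Eisenstein series. The same plan is followed over
imaginary quadratic fields by S. Koyama \cite{koyama} and by D. Kim and Y. Lee
\cite{kim}. The resulting integrals are expressed through $L$-functions on the
critical line, where one has to improve on the convexity bound. In
\cite{truelsen} this requires the subconvexity theorems of P. S\"ohne
\cite{sohne} for $\mathrm{GL}(1)$, and of P. Michel and A. Venkatesh
\cite{michel} or A. Diaconu and P. Garrett \cite{diaconu} for $\mathrm{GL}(2)$
over $K$.

We leave the test function alone and decompose the Eisenstein series. Keep only
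those terms of its defining series whose height lies between about $t^{-n}$ and
$1$. The Maass--Selberg relation shows that this piece and its image under the
functional equation together account for all but an arbitrarily small proportion
of the mass. We may therefore substitute them for one factor of $|E|^2$ and
unfold. In this range of heights the non-zero Fourier coefficients of the other
factor are negligible even in absolute value, and the constant term gives the
answer. Beyond the classical analytic properties of Hecke $L$-functions and
Eisenstein series, we quote only the zero-free region of M. Coleman
\cite{coleman}, which \cite{truelsen} needs as well.

The closest earlier work I know of is that of S. Brooks \cite{brooks} for
$K=\Q$. The kernel (\ref{gram}) below appears there, together with the
interpretation, from his work with R. Schubert, that an Eisenstein wave stays in
the compact part of the surface for time $2\log t$. Brooks obtains the kernel by
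the Luo--Sarnak method, using subconvexity, whereas we use it to prove
equidistribution. The Maass--Selberg relation determines the total mass in the
averaged theorem of Y. Bonthonneau and S. Zelditch \cite{bonthonneau}. Limits to
the right of the critical line were found by S. Dyatlov \cite{dyatlov} and by
Y. Petridis, N. Raulf and M. S. Risager \cite{petridis}. Finally, our
decomposition is modelled on the approximate functional equation, and unfolding
to low horospheres before expanding the test function in a Fourier series is a
device used by R. Holowinsky \cite{holowinsky}.

\section{Notation and Terminology}
We regard $K$ as a subset of $\R^n$ through its real embeddings
$a\mapsto a^{(j)}$, and write $N$ for the norm and $\D$ for the different. The
lattice $\Oint$ has covolume $\sqrt D$ and dual lattice $\D^{-1}$. The group
$\Gamma=\PSL(2,\Oint)$ acts on $\UH^n$ through the same embeddings. For
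$z=x+iy\in\UH^n$ we put
\[
Y=y_1\cdots y_n,\qquad d\mu=\frac{dx\,dy}{Y^2},\qquad
\Delta=-\sum_{j=1}^ny_j^2(\partial_{x_j}^2+\partial_{y_j}^2),\qquad
V=\frac1n\sum_{j=1}^ny_j\partial_{y_j}.
\]
We call $Y$ the height of $z$. For $l\in K$ the Euclidean length of
$(l^{(1)}y_1,\dots,l^{(n)}y_n)$ is denoted by $|ly|$.

Fix fundamental units $\epsilon_1,\dots,\epsilon_{n-1}$ and $m\in\Z^{n-1}$.
Define $\rho_1,\dots,\rho_n\in\R$ and a character $\chi$ of $(\R^\times)^n$ by
\[
\sum_{j=1}^n\rho_j=0,\qquad
\sum_{j=1}^n\rho_j\log|\epsilon_q^{(j)}|=\pi m_q\quad(1\le q<n),\qquad
\chi(y)=\prod_{j=1}^n|y_j|^{i\rho_j}.
\]
Then $\chi^2$ is trivial on units. We also view $\chi$ as a function of $z$
depending only on $y$, so that $V\chi=0$ and $VY^s=sY^s$. Implied constants may
depend on $K$, on $m$, and on the fixed data $F$, $h$, $T$, $\epsilon$ introduced
below.

\section{The Hecke $L$-function}
Only one $L$-function is needed, the one called $\zeta(s,-2m)$ in
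\cite{truelsen}. Summing over non-zero ideals, put
\[
Z(s)=\sum_{(a)}\frac{\chi(a)^{-2}}{|N(a)|^{s}},\qquad
\xi(s)=D^{s/2}\pi^{-ns/2}Z(s)\prod_{j=1}^n\Gamma\Bigl(\frac s2+i\rho_j\Bigr).
\]
We recall the classical facts (see \cite{iwaniec} Chapter 5). If $m\ne0$, then
$\xi$ is entire of order one. If $m=0$, the same holds for $s(s-1)\xi(s)$, and
$\xi$ has residue $2^{n-1}R$ at $s=1$. The zeros of $\xi$ lie in $0<\Re s<1$, and
\begin{equation}\label{fe}
\xi(s)=W\,\overline{\xi(1-\overline s)}
\end{equation}
with a constant $W$ of modulus one. Coleman \cite{coleman} proved:

\begin{theorem}\label{zerofree}
There is a constant $C>0$ such that every zero $\beta+i\tau$ of $Z$ with $|\tau|$
sufficiently large satisfies
$1-\beta\ge C(\log|\tau|)^{-2/3}(\log\log|\tau|)^{-1/3}$.
\end{theorem}

We use this only through the following standard consequence:

\begin{lemma}\label{logder}
As $|t|\to\infty$ we have
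\[
\Re\frac{\xi'}{\xi}(1+it)\sim\frac n2\log|t|
\qquad\text{and}\qquad |Z(1+it)|=|t|^{o(1)}.
\]
\end{lemma}

\begin{proof}
Let $\ell=\log|t|$ and $1\le\sigma\le3$. Stirling's formula and the Hadamard
product (\cite{iwaniec} Theorem 5.6) give
\begin{equation}\label{hadamard}
\Re\frac{\xi'}{\xi}(\sigma+it)
=\frac{n\ell}2+\Re\frac{Z'}{Z}(\sigma+it)+O(1)=S(\sigma)+O(1),
\end{equation}
where
\[
S(\sigma)=\sum_{\substack{\xi(\beta+i\tau)=0\\|\tau|\le2|t|}}
\frac{\sigma-\beta}{(\sigma-\beta)^2+(t-\tau)^2}.
\]
Indeed, the omitted zeros contribute $\ll\sum_{|\tau|>1}\tau^{-2}\ll1$. For large
$|t|$, Theorem \ref{zerofree} shows that $1-\beta\ge\ell^{-3/4}$ throughout the
sum. Each term is positive, and its logarithmic derivative in $\sigma$ is at most
$1/(\sigma-\beta)\le\ell^{3/4}$ in absolute value. With $d=\ell^{-7/8}$ it
follows that
\[
S(\sigma)=(1+O(\ell^{-1/8}))\,S(\sigma+d)\qquad(1\le\sigma\le2).
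\]
By the Euler product $(Z'/Z)(\sigma+d+it)\ll1/d$. So (\ref{hadamard}) shows that
$S(\sigma+d)$, and hence $S(\sigma)$, equals $n\ell/2+O(\ell^{7/8})$. This proves
the first claim. It also gives $\Re(Z'/Z)(\sigma+it)\ll\ell^{7/8}$, and
integrating over $1\le\sigma\le2$ we get $\log|Z(1+it)|=O(\ell^{7/8})$.
\end{proof}

\section{The Fundamental Domain for $\Gamma_\infty$}
The stabilizer $\Gamma_\infty$ of $\infty$ consists of the maps $z\mapsto a^2z+b$
with $a\in\Oint^\times$ and $b\in\Oint$. Let $U$ be a relatively compact
fundamental domain for the squares of units in the group $\{y\in\R_+^n\mid Y=1\}$.
In the coordinates $\log y_1,\dots,\log y_{n-1}$ its volume is $2^{n-1}R$. For a
$\Gamma_\infty$-invariant function $f$, let $M_v(f)$ be its mean on the
horosphere $Y=v$. This is the mean of $f(x+iv^{1/n}y)$ over $x\in\R^n/\Oint$ and
$y\in U$ with respect to Haar measure. Then $v\frac{d}{dv}M_v(f)=M_v(Vf)$ and
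\begin{equation}\label{unfold}
\int_{\Gamma_\infty\backslash\UH^n}f\,d\mu=c\int_0^\infty M_v(f)\frac{dv}{v^2},
\qquad c=2^{n-1}R\sqrt D.
\end{equation}

If $\gamma\in\Gamma\setminus\Gamma_\infty$, then $Y(\gamma z)\le1/Y(z)$. Hence for
$T>1$ the set $C_T=\Gamma_\infty\backslash\{Y>T\}$ embeds in $X$. As the class
number is one, $X$ has a single cusp, and the sets $X_T=X\setminus C_T$ are
compact and exhaust $X$ (see \cite{siegel}).

\section{The Eisenstein Series}\label{sec:eis}
For $\Re s>1$ the Eisenstein series is the absolutely convergent sum
\[
E(z,s,m)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}Y(\gamma z)^s\chi(\gamma z).
\]
It is an eigenfunction of $\Delta$ with eigenvalue $ns(1-s)+\sum_j\rho_j^2$. We
recall its basic properties, for which see I. Efrat \cite{efrat}. With
$s_j=s+i\rho_j$, Poisson summation gives
$E(z,s,m)=\sum_{l\in\D^{-1}}a_l(y,s)e^{2\pi i\Tr(lx)}$, where
\begin{equation}\label{a0}
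a_0(y,s)=Y^s\chi(y)+\phi(s)Y^{1-s}\overline{\chi(y)},\qquad
\phi(s)=\frac{\xi(2s-1)}{\xi(2s)},
\end{equation}
and, for $l\ne0$,
\begin{equation}\label{al}
a_l(y,s)=\frac{2^nD^{s-1/2}\sqrt Y}{\xi(2s)}\sum_{(a)\mid l\D}\,
\prod_{j=1}^n|(l/a^2)^{(j)}|^{s_j-1/2}K_{s_j-1/2}(2\pi|l^{(j)}|y_j).
\end{equation}
This continues $E$ holomorphically to $\Re s\ge1/2$, except that $E(z,s,0)$ has a
simple pole at $s=1$. By (\ref{a0}) the residue is the constant
\begin{equation}\label{kappa}
\kappa=\frac{2^{n-2}\pi^nR}{D\zeta_K(2)}.
\end{equation}
For real $t$ write $E_t=E(\cdot,1/2+it,m)$ and $\phi_t=\phi(1/2+it)$. The
functional equation $E(z,s,m)=\phi(s)E(z,1-s,-m)$ becomes
\begin{equation}\label{real}
E_t=\phi_t\overline{E_t}.
\end{equation}
By (\ref{fe}) we have $\phi_t=W\,\overline{\xi(1+2it)}/\xi(1+2it)$. Thus
$\phi_t=e^{-i\theta(t)}$ with $\theta$ real and smooth, and Lemma \ref{logder}
gives
\begin{equation}\label{phase}
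\theta'(t)=4\Re\frac{\xi'}{\xi}(1+2it)\sim2n\log|t|\qquad(|t|\to\infty).
\end{equation}

A crude bound for the non-zero coefficients will be enough:

\begin{lemma}\label{coeff}
Let $0<\epsilon\le1$. For large $t$, uniformly in $l\ne0$ and $y$,
\[
a_l(y,1/2+it)\ll Y^{1/2-\epsilon}\,t^{-n/2+\epsilon}(1+|ly|)^{3n}.
\]
\end{lemma}

\begin{proof}
We claim that for $\nu\ge1$ and $x>0$
\begin{equation}\label{bessel}
K_{i\nu}(x)\ll e^{-\pi\nu/2}\nu^{-1/2}(1+x)^2.
\end{equation}
The power series of the $I$-Bessel function gives
$|I_{\pm i\nu}(x)|\le e^{x^2/(4\nu)}/|\Gamma(1+i\nu)|$. Since
$K_{i\nu}=\pi(I_{-i\nu}-I_{i\nu})/(2i\sinh\pi\nu)$, Stirling's formula proves the
claim for $x^2\le\nu$. For $x^2>\nu$, move the path in
$K_{i\nu}(x)=\frac12\int_\R e^{-x\cosh u+i\nu u}du$ to $\Im u=\pi/2-1/\nu$. As
$\sin(1/\nu)\cosh u\ge u^2/(4\nu)$ for real $u$, we get
\[
e^{\pi\nu/2}K_{i\nu}(x)\ll\int_\R e^{-xu^2/(4\nu)}du
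\ll(\nu/x)^{1/2}\le\nu^{-1/2}x^{3/2}.
\]

Now insert (\ref{bessel}), with $\nu=t+\rho_j$, into (\ref{al}). By Stirling's
formula and Lemma \ref{logder} we have
$1/\xi(1+2it)\ll e^{\pi nt/2}t^\epsilon$. The number of divisors of $l\D$ is
$\ll|N(l)|^\epsilon\le Y^{-\epsilon}(1+|ly|)^n$. The lemma follows.
\end{proof}

Let $E^T(s)$ be the function equal to $E(\cdot,s,m)$ on $X_T$ and to
$E(\cdot,s,m)-a_0(\cdot,s)$ on $C_T$. By (\ref{al}), it and its derivatives decay
rapidly in the cusp, locally uniformly in $s$. So $E^T(s)$ is a holomorphic
function with values in $L^2(X)$ wherever $E$ is holomorphic. Its inner products
are given by the Maass--Selberg relation. We include the usual proof in order to
fix the normalization.

\begin{lemma}\label{ms}
Let $\delta_m=1$ if $m=0$, and $\delta_m=0$ otherwise. Away from the poles of $E$
and the zeros of the denominators,
\[
\frac{\langle E^T(s),E^T(w)\rangle}{c}=
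\frac{T^{s+\overline w-1}-\phi(s)\overline{\phi(w)}\,T^{1-s-\overline w}}
{s+\overline w-1}
+\delta_m\frac{\overline{\phi(w)}\,T^{s-\overline w}-\phi(s)T^{\overline w-s}}
{s-\overline w}.
\]
\end{lemma}

\begin{proof}
The horosphere $Y=T$ has unit normal $\sqrt n\,V$, and by (\ref{unfold}) its area
is $c\sqrt n/T$. Apply Green's formula on $X_T$ and on $C_T$ and add. The boundary
terms from non-zero Fourier coefficients cancel. With $f=a_0(\cdot,s)$ and
$g=\overline{a_0(\cdot,w)}$, what remains is
\[
n(s-\overline w)(1-s-\overline w)\langle E^T(s),E^T(w)\rangle
=\frac{cn}{T}\,M_T(f\,Vg-g\,Vf).
\]
Insert (\ref{a0}) and use $M_T(\chi^{\pm2})=\delta_m$.
\end{proof}

\section{Quantum Unique Ergodicity}\label{sec:que}
From now on $t$ is large and
\[
L=n\log t.
\]
Fix a real function $h\in C_c^\infty(\R)$ with support in the open interval
$(0,1)$, and form the incomplete Eisenstein series
\[
P_t(z)=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}
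h\Bigl(-\frac{\log Y(\gamma z)}{L}\Bigr)Y(\gamma z)^{1/2+it}\chi(\gamma z).
\]
Only heights between $t^{-n}$ and $1$ occur, so the sum is locally finite. The
last two sections are devoted to the following statements:

\begin{theorem}\label{approx}
For every $T>1$,
\[
\limsup_{t\to\infty}\frac1L\int_{X_T}|E_t-P_t-\phi_t\overline{P_t}|^2d\mu
\le2c\int_0^1(1-h(u))^2du.
\]
\end{theorem}

\begin{theorem}\label{pairing}
For every smooth compactly supported function $F$ on $X$,
\[
\lim_{t\to\infty}\frac1L\int_XFP_t\overline{E_t}\,d\mu
=\kappa\int_0^1h(u)\,du\int_XF\,d\mu.
\]
\end{theorem}

Let us first deduce the main results from them.

\begin{proof}[Proof of Theorem \ref{main}]
The case $h=0$ of Theorem \ref{approx} reads
\begin{equation}\label{mass}
\limsup_{t\to\infty}\frac{\mu_{m,t}(X_T)}{L}\le2c.
\end{equation}
Any $F\in C_c(X)$ is a uniform limit of smooth functions supported in a fixed
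$X_T$. By (\ref{mass}) and linearity we may therefore assume that $F$ is smooth,
real and supported in $X_T$. From (\ref{real}) we have
\[
|E_t|^2=2\Re(P_t\overline{E_t})+(E_t-P_t-\phi_t\overline{P_t})\overline{E_t}.
\]
Integrate this against $F$. Apply Theorem \ref{pairing} to the first term, and
the Cauchy--Schwarz inequality with Theorem \ref{approx} and (\ref{mass}) to the
second. The result is
\[
\limsup_{t\to\infty}\left|\frac1L\int_XF\,d\mu_{m,t}
-2\kappa\int_0^1h(u)\,du\int_XF\,d\mu\right|
\le2c\,\|F\|_\infty\|1-h\|_{L^2(0,1)}.
\]
Letting $h\to1$ in $L^2(0,1)$, we see that the limit in Theorem \ref{main} exists
and equals $2n\kappa\int_XF\,d\mu$. By (\ref{kappa}) this is the asserted value.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ratio}]
The indicator function of $A$ lies between two functions in $C_c(X)$ whose
integrals are arbitrarily close. Hence $\mu_{m,t}(A)/\log t\to2n\kappa\mu(A)$. The
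same holds for $B$, and we divide.
\end{proof}

For $K=\Q$ our constant is $6/\pi$, which is the corrected value of the
Luo--Sarnak constant recorded in \cite{brooks}. The discrepancy with
\cite{truelsen} arises in Section 11 of that paper. There a sum over the non-zero
elements of $\Oint$ modulo totally positive units is evaluated as a sum over
ideals, although each ideal occurs $2^n$ times. With this factor restored the two
calculations agree.

\section{Proof of Theorem \ref{approx}}
We will write $P_t$ as a superposition of the series $E_{t+r/L}$, and then compute
the norm by Lemma \ref{ms}. We begin with three consequences of that lemma.

First take $s=w$, with $\sigma=\Re s\in(1/2,3/2]$ and $|\Im s|\ge1$. The term
containing $\delta_m$ is at most $|\phi(s)|$ in modulus. Writing
$\alpha=2\sigma-1$ and maximizing over $|\phi(s)|$, we find
\begin{equation}\label{offline}
\frac{\|E^T(s)\|^2}{c}\le\frac{T^\alpha}{\alpha}
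-\frac{|\phi(s)|^2}{\alpha T^\alpha}+|\phi(s)|
\le\frac{T^\alpha}{\alpha}+\frac{\alpha T^\alpha}{4}\ll\frac1{2\sigma-1}.
\end{equation}
Next put $E^T_a=E^T(1/2+ia)$ for $a\in\R$. For $a\ne\pm b$ the lemma says that
\[
\frac{\langle E_a^T,E_b^T\rangle}{c}=
\frac{T^{i(a-b)}-e^{-i(\theta(a)-\theta(b))}T^{-i(a-b)}}{i(a-b)}
+O\Bigl(\frac1{|a+b|}\Bigr).
\]
As $b\to a$ the first term on the right tends to $2\log T+\theta'(a)$. So
(\ref{phase}), together with continuity for bounded $a$, gives
\begin{equation}\label{online}
\|E_a^T\|^2\ll\log(2+|a|)\qquad(a\in\R).
\end{equation}
Finally, (\ref{phase}) shows that $\theta(t+r/L)-\theta(t)\to2r$ and
$\theta'(t+r/L)/L\to2$ for fixed real $r$, as $t\to\infty$. Hence for fixed real
$r$ and $r'$, equal or not,
\begin{equation}\label{gram}
\frac1L\langle E^T_{t+r/L},E^T_{t+r'/L}\rangle\to c\int_0^2e^{-i(r-r')u}du.
\end{equation}
By (\ref{online}) the left-hand side is $O((1+|r|)(1+|r'|))$, uniformly in $t$.

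Now let $k(r)=\frac1{2\pi}\int h(u)e^{iru}du$. This function is entire, and
$k(r)\ll_A(1+|r|)^{-A}e^{|\Im r|}$ for every $A>0$. By Fourier inversion
$h(u)=\int k(r)e^{-iru}dr$, taken along any horizontal line. Summing over
$\Gamma_\infty\backslash\Gamma$ in the region of absolute convergence gives
\[
P_t(z)=\int_{\Im r=-L}k(r)\,E(z,1/2+it+ir/L,m)\,dr.
\]
Regard this as an identity in $L^2(X_T)$, where $E=E^T$. Keeping $t$ fixed, move
the path to the real axis. This is allowed by the decay of $k$, by
(\ref{online}), and by (\ref{offline}), because $(2\sigma-1)^{-1/2}$ is integrable
on $(1/2,3/2]$. If $m=0$ we cross a pole at $r=-Lt-iL/2$. It contributes a
constant function of size $\ll L(Lt)^{-n}e^{L/2}\ll1$. Thus, in $L^2(X_T)$,
\[
P_t=\int_\R k(r)E_{t+r/L}\,dr+O(1).
\]
Conjugating and using (\ref{real}), we obtain
\begin{equation}\label{packet}
P_t+\phi_t\overline{P_t}=\int_\R k_t(r)E_{t+r/L}\,dr+O(1),\qquad
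k_t(r)=k(r)+\overline{k(r)}\,e^{i(\theta(t+r/L)-\theta(t))}.
\end{equation}
Here $|k_t|\le2|k|$, and $k_t(r)$ tends pointwise to
$k_\infty(r)=k(r)+\overline{k(r)}e^{2ir}$. Since $h$ is real,
\[
\int_\R k_\infty(r)e^{-iru}dr=h(u)+h(2-u).
\]
Expanding the square and using (\ref{gram}) with dominated convergence, we get
\[
\frac1L\Bigl\|E_t^T-\int_\R k_t(r)E^T_{t+r/L}\,dr\Bigr\|^2_{L^2(X)}
\to c\int_0^2(1-h(u)-h(2-u))^2du=2c\int_0^1(1-h(u))^2du.
\]
Restriction to $X_T$ does not increase the norm, so the theorem follows from
(\ref{packet}).\qed

\section{Proof of Theorem \ref{pairing}}
Choose $\eta>0$ so that $h(u)=0$ for $u\ge1-\eta$. Unfolding $P_t$ and using
(\ref{unfold}) gives
\begin{equation}\label{unfolded}
\frac1L\int_XFP_t\overline{E_t}\,d\mu
=c\int_0^1h(u)\,v^{-1/2+it}M_v(\chi F\overline{E_t})\,du,\qquad v=e^{-Lu}.
\end{equation}
Only the range $t^{-n(1-\eta)}\le v\le1$ contributes.

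Write $F(z)=\sum_{l\in\D^{-1}}b_l(y)e^{2\pi i\Tr(lx)}$. The mean of
$F\overline{E_t}$ over $x$ is $\sum_lb_l\overline{a_l}$, where
$a_l=a_l(y,1/2+it)$. The functions $(y_j\partial_{x_j})^{4n}F$ are bounded on
$\UH^n$. Indeed, they are derivatives of $F$ along unit speed horocycles in one
factor, $\Gamma$ permutes such horocycles, and $F$ has compact support modulo
$\Gamma$. By Parseval's identity it follows that
\[
\sum_l|b_l(y)|^2(1+|ly|)^{8n}\ll1.
\]
For $y\in v^{1/n}U$ we have $y_j\asymp v^{1/n}$, so counting lattice points gives
$\sum_l(1+|ly|)^{-2n}\ll1/v$. The Cauchy--Schwarz inequality and Lemma
\ref{coeff} now yield
\[
v^{-1/2}\sum_{l\ne0}|b_la_l|\ll v^{-1/2-\epsilon}\,t^{-n/2+\epsilon}
\le t^{-n\eta/2+(n+1)\epsilon}.
\]
This tends to zero if $\epsilon$ is small. We may therefore replace $E_t$ by its
constant term (\ref{a0}), and (\ref{unfolded}) becomes
\begin{equation}\label{twoterms}
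c\int_0^1h(u)M_v(F)\,du
+c\,\overline{\phi_t}\int_0^1h(u)M_v(\chi^2F)e^{-2itLu}du+o(1).
\end{equation}
Since $F$ has bounded gradient,
$\frac{d}{du}M_v(\chi^2F)=-LM_v(\chi^2VF)=O(L)$. One integration by parts shows
that the second term is $O(1/t)$.

For the first term we need the equidistribution of low horospheres, but only on
average over the height. As in \cite{sarnak}, it comes from the pole of the
Eisenstein series, and for this weak form Karamata's classical argument is
enough. The functions $g_L(u)=cM_{e^{-Lu}}(F)$ are bounded by $c\|F\|_\infty$,
and $M_v(F)=0$ for large $v$. So for fixed $w>0$, unfolding gives
\[
\int_XF(z)E(z,1+w/L,0)\,d\mu=c\int_0^\infty v^{w/L}M_v(F)\frac{dv}{v}
=L\int_0^\infty e^{-wu}g_L(u)\,du+O(1).
\]
The left-hand side is $(\kappa L/w)\int_XF\,d\mu+O(1)$. Hence, as $L\to\infty$,
\[
\int_0^\infty f(u)g_L(u)\,du\to\kappa\int_0^\infty f(u)\,du\int_XF\,d\mu
\]
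for $f(u)=e^{-wu}$. These exponentials span a dense subspace of $L^1(0,\infty)$,
as one sees by substituting $x=e^{-u}$ and applying Weierstrass's theorem. Since
the $g_L$ are uniformly bounded, the same limit holds for $f=h$. This evaluates
the first term of (\ref{twoterms}) and completes the proof.\qed

\end{document}
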